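\documentclass[11pt,a4paper]{article}

\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}

\title{A Short Proof of the Extremal Classification\\ for Matchings in Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call two permutations of $[n]$ disjoint if they differ in every position. For
$2\le s\le n$, a family in $S_n$ without $s$ pairwise disjoint members has size
at most $(s-1)(n-1)!$. Cao and Zhang proved that the families of this size are
exactly the unions of $s-1$ pairwise disjoint $1$-cosets. We give a short,
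self-contained proof of this theorem and of its linear counterpart, which
describes the functions having the same sum on all one-factorizations of
$K_{n,n}$. The only outside result used is K\H{o}nig's theorem on regular
bipartite multigraphs. In particular, the Ellis--Friedgut--Pilpel classification
of Boolean linear functions is obtained along the way in a few lines.
\end{abstract}

\section{Introduction}

The Erd\H{o}s matching problem~\cite{Erdos} asks for the largest family of
$k$-subsets of a finite set that has no $s$ pairwise disjoint members. Its first
case, $s=2$, is answered by the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}. This note
concerns the corresponding problem for permutations.

Write $[n]=\{1,\ldots,n\}$, and view $\sigma\in S_n$ as the perfect matching
$M_\sigma$ of $K_{n,n}$ with edges $(i,\sigma(i))$. Two permutations are
\emph{disjoint} if their perfect matchings share no edge. A set of pairwise
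disjoint permutations is a \emph{matching}, and $\nu(\cF)$ denotes the largest
size of a matching contained in $\cF\subseteq S_n$. The \emph{$1$-cosets} are the
families
\[
   S_n(i\mapsto j)=\{\sigma\in S_n:\sigma(i)=j\}\qquad(i,j\in[n]).
\]

For $s=2$, the bound $|\cF|\le(n-1)!$ is due to Deza and Frankl~\cite{DF}.
Cameron and Ku~\cite{CK} and, independently, Larose and Malvenuto~\cite{LM} showed
that only the $1$-cosets attain it. Inozemtsev, Kolupaev and Kupavskii~\cite{IKK}
used spread approximations to find the extremal families for
$s\le n/(2^{17}\log n)$. Cao and Zhang~\cite{CZ} then removed this restriction.

\begin{theorem}[Cao--Zhang~\cite{CZ}]\label{thm:extremal}
Suppose that $2\le s\le n$ and that $\cF\subseteq S_n$ has $\nu(\cF)<s$. Then
$|\cF|\le(s-1)(n-1)!$. The families attaining this bound are exactly the
following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\{\sigma\in S_n:\sigma(i)\in J\}$, where $i\in[n]$ and $J$ is an
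$(s-1)$-subset of $[n]$;
\item $\{\sigma\in S_n:\sigma^{-1}(j)\in I\}$, where $j\in[n]$ and $I$ is an
$(s-1)$-subset of $[n]$.
\end{enumerate}
\end{theorem}

This classification rests on a statement about real functions. A
\emph{one-factorization} is a matching $L\subseteq S_n$ of size $n$, that is, the
set of rows of a Latin square. Call $f:S_n\to\R$ \emph{balanced} if
$\sum_{\sigma\in L}f(\sigma)$ is the same for all one-factorizations $L$. Let
$U_n$ be the real span of the indicators of the $1$-cosets. It contains the
constants, and so it consists of the functions of the form
\begin{equation}\label{eq:additive}
   f(\sigma)=c+\sum_{i=1}^n a_{i,\sigma(i)}.
\end{equation}

\begin{theorem}[Cao--Zhang~\cite{CZ}]\label{thm:linear}
Let $n\ge2$. A function $f:S_n\to\R$ is balanced if and only if $f\in U_n$.
\end{theorem}

\begin{remark}
An equivalent form of Theorem~\ref{thm:linear} is that the indicators of the
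one-factorizations span a space of dimension $n!-(n-1)^2$. Cooper and
Dukes~\cite{CD} had obtained this for large $n$, from character estimates and
results on random Latin squares, and for $n\le11$ by computation.
\end{remark}

We give a simpler proof of both theorems. From~\cite{CZ} we keep the outline and
the key idea: for a balanced function, the effect of swapping two entries of a
permutation should depend only on those entries and their positions. We use no
result of that paper, and each of its three main steps is replaced by a shorter
argument.

First, this locality is proved in~\cite{CZ} by exchanging pairs of permutations
and using the fact that derangements generate the symmetric group. That argument
fails for $n=5$, where four explicit Latin squares are needed. We use one
exchange of triples, valid for all $n\ge5$. The order $n=4$ takes one line and is
our only special case. Second, the passage from locality to~\eqref{eq:additive}
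is made in~\cite{CZ} through a cocycle lemma for $n\ge4$, with separate
computations for $n=2,3$. We instead sum over cyclic Latin squares, which works
for every $n$ and gives the coefficients explicitly. Third, \cite{CZ} quotes the
classification of the Boolean functions in $U_n$ by Ellis, Friedgut and
Pilpel~\cite{EFP}, whose proof goes through a description of all nonnegative
functions in $U_n$ (see also~\cite{DFLLV}). We prove the classification directly
by superimposing three permutations.

Section~\ref{sec:reduction} contains the upper bound and the Boolean
classification. Section~\ref{sec:differences} shows that balanced functions lie
in $U_n$. The two theorems are deduced in Section~\ref{sec:proofs}, and
Section~\ref{sec:remarks} explains why triples are needed.

\section{The reduction to balanced functions}\label{sec:reduction}

Throughout, $n\ge2$, permutations are composed from right to left, $e$ is the
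identity, and $\gamma=(1\ 2\ \cdots\ n)$. The powers of $\gamma$ form a
one-factorization. If $L$ is a one-factorization, then so is $gLh$ for all
$g,h\in S_n$. We shall use the following classical result.

\begin{theorem}[K\H{o}nig~\cite{Konig}]\label{thm:konig}
The edges of a $k$-regular bipartite multigraph can be partitioned into $k$
perfect matchings.
\end{theorem}

\subsection{The upper bound and equality}

We begin with the standard averaging argument, which goes back to~\cite{DF}.

\begin{lemma}\label{lem:average}
If $\nu(\cF)<s$, then $|\cF|\le(s-1)(n-1)!$. In the case of equality,
$\mathbf1_{\cF}$ is balanced.
\end{lemma}

\begin{proof}
Let $L$ be any one-factorization. Each permutation lies in $gL$ for exactly $n$
choices of $g\in S_n$, so
\[
   n|\cF|=\sum_{g\in S_n}|\cF\cap gL|\le(s-1)\,n!.
\]
If equality holds, then the term $g=e$ gives $|\cF\cap L|=s-1$.
\end{proof}

\subsection{Boolean functions in \texorpdfstring{$U_n$}{U-n}}

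\begin{proposition}[Ellis--Friedgut--Pilpel~\cite{EFP}]\label{prop:boolean}
If $\mathbf1_{\cF}\in U_n$, then $\cF$ is a union of pairwise disjoint
$1$-cosets.
\end{proposition}

\begin{proof}
It suffices to find one $1$-coset inside $\cF$ when $\cF\ne\varnothing$. We can
then subtract its indicator and use induction on $|\cF|$.

We may assume that $\cF\ne S_n$. Since transpositions generate $S_n$, there are
$\pi\in\cF$ and $i\ne k$ with $\pi'=\pi\,(i\ k)\notin\cF$. We claim that $\cF$
contains $S_n(i\mapsto\pi(i))$ or $S_n(k\mapsto\pi(k))$. If not, choose
$\sigma,\tau\notin\cF$ with $\sigma(i)=\pi(i)$ and $\tau(k)=\pi(k)$. Taken with
multiplicity, the edges of $M_{\pi'}$, $M_\sigma$ and $M_\tau$ form a $3$-regular
bipartite multigraph that contains $M_\pi$. By Theorem~\ref{thm:konig}, what
remains after deleting $M_\pi$ splits into perfect matchings $M_{\pi_1}$ and
$M_{\pi_2}$. Writing $f=\mathbf1_{\cF}$ in the form~\eqref{eq:additive}, we get
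\[
   0=f(\pi')+f(\sigma)+f(\tau)=f(\pi)+f(\pi_1)+f(\pi_2)\ge1,
\]
a contradiction.
\end{proof}

\section{Transposition differences of balanced functions}\label{sec:differences}

\subsection{The differences are local}

Let $f$ be balanced, and let $A,B\subseteq S_n$ be matchings that cover the same
edges of $K_{n,n}$. The uncovered edges form a regular bipartite graph. By
Theorem~\ref{thm:konig}, one set of permutations therefore completes both $A$ and
$B$ to one-factorizations. Cancelling its contribution gives
\begin{equation}\label{eq:exchange}
   \sum_{\sigma\in A}f(\sigma)=\sum_{\sigma\in B}f(\sigma).
\end{equation}

\begin{lemma}\label{lem:local}
Let $f$ be balanced, and let $\alpha=(i\ k)$ be a fixed transposition. Then
$f(\sigma)-f(\sigma\alpha)$ depends only on $\sigma(i)$ and $\sigma(k)$.
\end{lemma}

\begin{proof}
Two permutations that agree at $i$ and $k$ differ on the right by a product of
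transpositions fixing $i$ and $k$. So it suffices to show, for each such
transposition $\beta$ and each $\sigma$, that
\begin{equation}\label{eq:four}
   f(\sigma)-f(\sigma\alpha)=f(\sigma\beta)-f(\sigma\beta\alpha).
\end{equation}
The existence of $\beta$ requires $n\ge4$. The function $\pi\mapsto f(g\pi h)$ is
balanced for all $g,h\in S_n$. Hence we may assume that $\sigma=e$, and we may
replace $(\alpha,\beta)$ by any conjugate pair.

If $n=4$, apply~\eqref{eq:exchange} to $\{e,\beta\alpha\}$ and
$\{\alpha,\beta\}$, as in~\cite{CZ}.

If $n\ge5$, take $\alpha=(1\ n)$ and $\beta=(2\ 4)$. Let
\[
   \lambda=(1\ 2)(3\ 4)\cdots,\qquad \rho=(2\ 3)(4\ 5)\cdots
\]
be the products of all transpositions $(j\ \,j{+}1)$, $1\le j<n$, with $j$ odd
and with $j$ even, respectively. For $\pi\in\{e,\beta\}$, compare the values
taken by two triples of permutations:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|cc}
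\text{position} & \pi & \gamma,\ \gamma^{-1} & \pi\alpha & \lambda,\ \rho\\ \hline
1     & 1      & \{2,n\}     & n      & \{1,2\}\\
1<j<n & \pi(j) & \{j-1,j+1\} & \pi(j) & \{j-1,j+1\}\\
n     & n      & \{1,n-1\}   & 1      & \{n-1,n\}
\end{array}
\]
In each position both triples take the same three values, and these values are
distinct because $\pi(j)\ne j\pm1$. Thus $\{\pi,\gamma,\gamma^{-1}\}$ and
$\{\pi\alpha,\lambda,\rho\}$ are matchings that cover the same edges.
By~\eqref{eq:exchange},
\[
   f(\pi)-f(\pi\alpha)=f(\lambda)+f(\rho)-f(\gamma)-f(\gamma^{-1}).
\]
The right-hand side is the same for $\pi=e$ and $\pi=\beta$, which
proves~\eqref{eq:four}.
\end{proof}

\subsection{Balanced functions lie in \texorpdfstring{$U_n$}{U-n}}

The next proof shows that an antisymmetric weight with sum zero on every Hamilton
cycle has the form $u(x)-u(y)$. This fact is a case of the known description of
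travelling salesman instances in which all tours have equal
length~\cite{Berenguer,GLS}; we prove it by a direct summation.

\begin{proposition}\label{prop:additive}
Every balanced function $f$ satisfies~\eqref{eq:additive} with some constant $c$
and
\[
   a_{i,j}=\frac1{n\,(n-2)!}\sum_{\sigma\in S_n(i\mapsto j)}f(\sigma).
\]
\end{proposition}

\begin{proof}
Fix $i<n$ and let $\alpha=(i\ \,i{+}1)$. By Lemma~\ref{lem:local}, we can write
\[
   f(\sigma)-f(\sigma\alpha)=d\bigl(\sigma(i),\sigma(i+1)\bigr)
   \qquad(\sigma\in S_n).
\]
Replacing $\sigma$ by $\sigma\alpha$ shows that $d(y,x)=-d(x,y)$. Put $d(x,x)=0$.

Let $w_1w_2\cdots w_n$ be an ordering of $[n]$. Its $n$ cyclic shifts form a
one-factorization $L$, and $f$ has the same sum on $L$ as on $L\alpha$. Hence
\begin{equation}\label{eq:cycle}
   d(w_1,w_2)+d(w_2,w_3)+\cdots+d(w_n,w_1)=0.
\end{equation}
We claim that, for all $x\ne y$,
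\begin{equation}\label{eq:triangles}
   \sum_{z=1}^n\bigl(d(x,y)+d(y,z)+d(z,x)\bigr)=0.
\end{equation}
The terms $z=x$ and $z=y$ vanish, so there is nothing to prove if $n=2$. For
$n\ge3$, sum~\eqref{eq:cycle} over the $(n-2)!$ orderings with $w_1=x$ and
$w_2=y$. For $3\le k<n$, the terms $d(w_k,w_{k+1})$ cancel in pairs under the
interchange of $w_k$ and $w_{k+1}$. Each $z\notin\{x,y\}$ occurs $(n-3)!$ times
as $w_3$ and $(n-3)!$ times as $w_n$. Division by $(n-3)!$ now
gives~\eqref{eq:triangles}.

Equation~\eqref{eq:triangles} says that $d(x,y)=u(x)-u(y)$, where
\[
   u(x)=\frac1n\sum_{z=1}^n d(x,z)
       =\frac1{n\,(n-2)!}\sum_{\sigma\in S_n(i\mapsto x)}
           \bigl(f(\sigma)-f(\sigma\alpha)\bigr)
       =a_{i,x}-a_{i+1,x}.
\]
Thus, if $\sigma(i)=x$ and $\sigma(i+1)=y$, then
\[
   f(\sigma)-f(\sigma\alpha)=(a_{i,x}+a_{i+1,y})-(a_{i,y}+a_{i+1,x}).
\]
So $f(\sigma)-\sum_k a_{k,\sigma(k)}$ does not change when two adjacent entries
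of $\sigma$ are swapped, and it is therefore constant.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:linear}}

\begin{proof}
Balanced functions lie in $U_n$ by Proposition~\ref{prop:additive}. Conversely, a
one-factorization covers each edge of $K_{n,n}$ once, so a function of the
form~\eqref{eq:additive} has sum $nc+\sum_{i,j}a_{i,j}$ on it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:extremal}}

\begin{proof}
Lemma~\ref{lem:average} gives the bound. If it is attained, then
$\mathbf1_{\cF}$ is balanced and hence lies in $U_n$. By
Proposition~\ref{prop:boolean}, $\cF$ is a union of pairwise disjoint $1$-cosets,
and there are $s-1$ of them because each has size $(n-1)!$. The cosets
$S_n(i\mapsto j)$ and $S_n(i'\mapsto j')$ meet whenever $i\ne i'$ and $j\ne j'$.
So the corresponding $s-1$ edges of $K_{n,n}$ pairwise share a vertex. As
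$K_{n,n}$ has no triangle, they form a star, and $\cF$ is of type~(i) or~(ii).

Conversely, a family of either type is a disjoint union of $s-1$ $1$-cosets, so
it has size $(s-1)(n-1)!$. A matching contains at most one member of each
$1$-coset, so $\nu(\cF)<s$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The triples in Lemma~\ref{lem:local} cannot be replaced by pairs for all $n$.
Indeed, two disjoint permutations in $S_5$ cover either a $10$-cycle, or a
$4$-cycle and a $6$-cycle. In the first case no other pair covers the same edges.
In the second case every pair covering those edges consists of one even and one
odd permutation. The sign function on $S_5$ therefore
satisfies~\eqref{eq:exchange} whenever $|A|=|B|=2$, although it
violates~\eqref{eq:four}.

Our argument needs $|\cF\cap L|=s-1$ for every one-factorization $L$, so it
applies only to families of exactly extremal size. It does not address the
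Hilton--Milner problem for matchings in permutations, which is solved
in~\cite{IKK} for $s\le n/(2^{17}\log n)$ and posed in general in~\cite{CZ}.

\end{document}
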